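\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\ep}{\epsilon}

\title{Hall viscosity of holographic fluid with dark matter sector at arbitrary coupling and backreaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The Hall viscosity $\eta_H$ is studied in $(3+1)$-dimensional AdS Chern-Simons gravity with a quartic pseudo scalar potential and two $U(1)$-gauge fields, one of which represents {\it dark matter}. Neither their mixing $\alpha$ nor the backreaction of the condensate is assumed small. We prove that parity-breaking black branes exist at every temperature below the critical one. Their ratio of Hall to shear viscosity obeys an explicit, $\alpha$-independent upper bound, which is attained. For nodeless condensates $\eta_H/s$ vanishes at low temperature as $T^\delta$, with an explicit exponent $\delta<1/2$, rather than linearly. Its leading dependence on entropy, charges and $\alpha$ is found, together with the amplitudes, both at the onset of condensation and near extremality. The {\it dark matter} correction has opposite signs in these two regimes.}

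\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Gauge/gravity duality gives the value $1/4\pi$ for the ratio of shear viscosity $\eta_s$ to entropy density $s$ in a large class of strongly coupled fluids \cite{kss}. A planar fluid with broken parity and time reversal may also possess the non-dissipative Hall viscosity $\eta_H$ \cite{avron}, for which no such universal value is known.

Saremi and Son \cite{ss} generated $\eta_H$ holographically by coupling a pseudo scalar $\theta$ to the Pontryagin density, and expressed it through horizon data. Their formula holds for any number of gauge fields \cite{los}, but its evaluation requires a black brane with pseudo scalar hair. For spontaneous parity breaking with the potential $\frac12m^2\theta^2+\frac14c\theta^4$, such branes were studied numerically in the probe limit \cite{chen,chen2}, and ref.~\cite{chen} argued that $\eta_H/s\propto T$ as $T\to0$. Wu \cite{wu} included the backreaction numerically and reported that for $c>0$ solutions are hard to find below about $0.3\,T_c$. Hairy AdS black holes with spherical horizons have been constructed rigorously near their bifurcation from the Reissner-Nordstr\"om solution \cite{zheng}.

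Rogatko and Wysoki\'nski \cite{rw} added a {\it dark matter} gauge field, mixed with the Maxwell one through a constant $\alpha$. To first order in $\alpha$ they found that $\eta_s$ is unchanged and that $\eta_H/s$ acquires a factor $1+\alpha\Sigma$. The coefficient $\Sigma$ was given in terms of unsolved perturbations, and its sign was left open.

Here we treat the full nonlinear problem for all $|\alpha|<2$, $c>0$ and $-9/4<m^2<-3/2$. Let $\mu,\mu_D$ be the two chemical potentials, $\lambda$ the Chern-Simons coupling, and $M=(\mu^2+\mu_D^2+\alpha\mu\mu_D)^{1/2}$. We establish the following.
\begin{enumerate}
\item Source-free branes with a nodeless condensate exist for every $0<T<T_c=\tau_cM$, where $\tau_c>0$ depends only on $m^2$. For $m^2\ge-3/2$ there is no condensate.
\item Every source-free brane satisfies $|\eta_H|/\eta_s\le|\lambda|\,|m|^3/\sqrt{27c}$, and equality is attained for every $\alpha$.
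\item For all nodeless condensates with small $T/M$, the ratio $|\eta_H|/s$ lies between two positive constant multiples of $|\lambda|(T/M)^\delta$, where
\be\label{delta}
\delta=-\frac12+\sqrt{\frac14+\frac{8c\,|m^2|}{24c+m^4}}<\frac12 .
\ee
\item Near extremality and near the onset, $\eta_H$ is given by the asymptotically exact formulas (\ref{cold}) and (\ref{onset}), in which $\alpha$ appears explicitly.
\end{enumerate}

Two earlier ideas guide the low temperature analysis. Iqbal, Liu, Mezei and Si \cite{ilms} studied this condensate in the same mass window, and identified its infrared $AdS_2$ geometry and the radial exponent $\delta$. Horowitz, Kolanowski and Santos \cite{hks} showed, by scaling arguments, perturbation theory and numerics, that such exponents produce anomalous powers of $T$. Our contribution is the global construction of the branes, the estimates uniform down to $T=0$, and their consequences for $\eta_H$.

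Section 2 defines the model and integrates the gauge fields. The branes are constructed in section 3 and their viscosities are obtained in section 4. Section 5 contains the conclusions.

\section{Holographic model}

In units $16\pi G_N=L=1$ the action of \cite{rw} is
\be
S=\int d^4x\sqrt{-g}\Big(R+6-\frac12(\nabla\theta)^2-V-\frac\lambda4\theta\,{}^*\!RR
-\frac14F^2-\frac14B^2-\frac\alpha4F_{\mu\nu}B^{\mu\nu}\Big),
\ee
with $V=\frac12m^2\theta^2+\frac14c\theta^4$ and $c>0$. We write $V_\theta=dV/d\theta$ and
\be
a=-m^2,\qquad \theta_*=\sqrt{a/c},\qquad W=3-\frac V2,\qquad W_*=W(\theta_*)=3+\frac{a^2}{8c},\qquad \kappa^2=2W_* .
\ee
Unless stated otherwise, $3/2<a<9/4$. The boundary exponents $\Delta_\pm=3/2\pm\sqrt{9/4-a}$ satisfy $\Delta_-<\sqrt a<\Delta_+$. The exponent (\ref{delta}) is the positive root of $\delta(\delta+1)=2a/\kappa^2$, and $\delta<1/2$ because $2a/\kappa^2<3/4$.

We consider static planar configurations
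\be\label{metric}
ds^2=-N(\sigma)^2dt^2+d\sigma^2+r(\sigma)^2(dx^2+dy^2),\qquad \theta=\theta(\sigma),
\ee
with electric potentials $\bm A(\sigma)=(A_t,B_t)$ vanishing at a regular horizon $\sigma=0$. A prime denotes $d/d\sigma$, so that $N'(0)=2\pi T>0$. The Chern-Simons term does not contribute to the background equations \cite{ss,los}.

The gauge kinetic matrix $Z=\left(\begin{smallmatrix}1&\alpha/2\\ \alpha/2&1\end{smallmatrix}\right)$ is positive definite precisely for $|\alpha|<2$. The Maxwell equations integrate to $r^2Z\bm A'/N=\bm\rho$, where $\bm\rho=(\rho,\rho_D)$ are the charge densities. Hence $\bm\mu=(\mu,\mu_D)=Z^{-1}\bm\rho\int_0^\infty Nr^{-2}d\sigma$, and
\be\label{M}
M=\sqrt{\bm\mu^TZ\bm\mu}=\varrho\int_0^\infty\frac{N}{r^2}\,d\sigma,\qquad \varrho^2=\bm\rho^TZ^{-1}\bm\rho .
\ee
The stress tensor is that of a single canonical field with charge density $\varrho$. With $r_H=r(0)$ and $s=4\pi r_H^2$, the gauge sector thus enters the remaining equations only through
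\be\label{q}
q=\frac{\varrho^2}{4r_H^4}=\frac{4\pi^2}{s^2}\,\frac{\rho^2+\rho_D^2-\alpha\rho\rho_D}{1-\alpha^2/4}.
\ee
This reduction is the familiar diagonalization of kinetic mixing \cite{holdom,rw}. Since $q$, $\tau=T/M$ and $\eta_H/\eta_s$ are scale invariant, we set $r_H=1$.

\section{Equations of motion for the backreacting system}

Let us define
\be
n=\frac N{2\pi T},\quad h=\frac{r'}r,\quad k=\frac{n'}n,\quad K=k+2h,\quad D=k-h,\quad E=\frac q{r^4}.
\ee
The pseudo scalar and Einstein equations read
\begin{align}
\theta''+K\theta'&=V_\theta,\label{e1}\\
h'+Kh&=W-E,\label{e2}\\
k'+Kk&=W+E,\label{e3}\\
h^2+2hk&=W-E+\tfrac14\theta'^2 .\label{e4}
\end{align}
They imply
\be\label{ids}
(nr^2D)'=2Enr^2,\qquad \Big(\frac{hr}n\Big)'=-\frac{r\theta'^2}{4n},\qquad K^2=D^2+3\Big(W-E+\frac14\theta'^2\Big).
\ee
Where $\theta\neq0$, the function $\omega=-\theta'/\theta$ obeys
\be\label{ric}
\omega'=\omega^2-K\omega+a-c\theta^2 .
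\ee
By a {\it condensed brane} we mean a solution on $0\le\sigma<\infty$ with $\theta\not\equiv0$, such that $h,k,N/r\to1$ and $\theta=O(r^{-\Delta_+})$ at infinity. It is {\it nodeless} if $\theta$ has no zeros.

\subsection{Horizon data}

The horizon conditions are $n=r'=\theta'=0$, $n'=r=1$ and $\theta=\theta_H$. Equations (\ref{e1})--(\ref{e3}) are equivalent to
\be\label{div}
(nr^2\theta')'=nr^2V_\theta,\qquad (nrr')'=nr^2(W-E),\qquad (r^2n')'=nr^2(W+E).
\ee
Two integrations give a Volterra system for $(\theta,r,n/\sigma)$, whose Picard iteration converges on a short interval. Each pair $(\theta_H,q)$ therefore determines a unique solution, which depends continuously on the pair on compact intervals. The difference of the two sides of (\ref{e4}), multiplied by $(nr^2)^2$, is constant and vanishes at the horizon, so the constraint holds. At $\sigma=0$ one has
\be\label{p}
nr^2D=1,\qquad \frac{hr}n=\frac p2,\qquad p\equiv W(\theta_H)-q .
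\ee
By (\ref{ids}), $D>0$. On a condensed brane $hr/n$ decreases to $2\pi T$, so $p>0$ and $k>h>0$ for $\sigma>0$.

By the symmetry $\theta\to-\theta$ we may take $\theta_H\ge0$. For $\theta_H=0$ or $\theta_H=\theta_*$ the field is constant. For $\theta_H>\theta_*$ it increases, by (\ref{div}). Every condensed brane consequently satisfies
\be\label{range}
0<|\theta_H|<\theta_* .
\ee

The restriction $a>3/2$ is necessary. Suppose that a condensed brane exists for $0<a\le3/2$. Initially $\omega=0$. As long as $\omega\le\sqrt a$, the field is positive and decreasing, and (\ref{e2})--(\ref{e4}) give
\be
K'+K^2=2W+h^2+2hk-\tfrac14\theta'^2\ge6+\tfrac14\theta^2(a-c\theta^2)\ge6 .
\ee
Since $K(0^+)=\infty$, we get $K\ge\sqrt6\ge2\sqrt a$. By (\ref{ric}), $\omega'$ would be negative at $\omega=\sqrt a$, so this value is never reached. Then $\theta\ge\theta_He^{-\sqrt a\sigma}$, which contradicts the required falloff. For $a\le0$, equation (\ref{div}) shows that $|\theta|$ increases. There is thus no condensed brane for $m^2\ge-3/2$.

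\subsection{Construction of the condensed branes}

We use topological shooting, in the manner of \cite{blp}, on the set of data $0<\theta_H<\theta_*$, $0\le q\le W(\theta_H)$. Put $E_0=3-4a/3>0$ and define two subsets:
\begin{itemize}
\item $\cA$ consists of the data for which $\theta$ or $h$ becomes negative somewhere.
\item $\cB$ consists of the data for which $\theta>0$ on some interval $[0,\sigma_0]$, with $h>0$, $E<E_0$ and $\omega<\sqrt a$ at $\sigma_0$.
\end{itemize}
Both are relatively open. The edge $q=0$ lies in $\cB$, as one sees by taking $\sigma_0$ small. The edge $q=W(\theta_H)$ lies in $\cA$, because there $hr/n$ starts from zero and strictly decreases.

The two sets are disjoint. For data in $\cB$, monotonicity of $hr/n$ gives $h>0$ on $(0,\sigma_0]$. Beyond $\sigma_0$ none of the four defining inequalities can be the first to fail. The field cannot vanish while $\omega$ is bounded, $h$ cannot vanish while $W-E>0$, and $E$ decreases. Finally, (\ref{ids}) gives $K^2>3(3-E_0)=4a$, so that $\omega'<0$ at $\omega=\sqrt a$.

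By connectedness, the complement $\cC$ of $\cA\cup\cB$ meets every segment $\theta_H={\rm const}$. We now show that $\cC$ is exactly the set of condensed branes with $\theta>0$. Below, $C$ and $\gamma$ denote positive constants which depend only on $a$ and $c$ and may change from line to line. We write $f\asymp g$ for $C^{-1}g\le f\le Cg$.

Take any data outside $\cA$. A zero of $\theta$ would be double, which is impossible. Hence $\theta>0$, and for $\sigma>0$ equations (\ref{div}) and (\ref{ids}) give $\theta'<0$ and $k>h>0$. In particular $3\le W\le W_*$ and $E\le W_*$. The quantity $\theta'^2/2-V$ decreases, so with $\psi=\theta_*-\theta$,
\be\label{energy}
\theta'^2\le2\big(V(\theta)-V(\theta_*)\big)\le2a\psi^2 .
\ee
By (\ref{e4}), $h\le C$. Equation (\ref{e3}) gives $3-3k^2\le k'\le\kappa^2-k^2$, whence
\be\label{kb}
1\le k\le\kappa\coth\kappa\sigma .
\ee
These bounds show that the solution exists for all $\sigma$. For $\sigma\ge1$ they give $1\le K\le K_1\equiv3\kappa\coth\kappa$. In this range also $\omega\le K_1$, since otherwise $\omega'\ge\omega(\omega-K_1)$ would force a blow-up.

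For $\sigma\ge\sigma_0\ge1$ we have $\omega'\ge-K_1\omega+a-c\theta(\sigma_0)^2$. Therefore $\theta$ decays exponentially, and
\be
\sigma_1=\min\{\sigma\ge1:\ \theta(\sigma)\le2\theta_*/3\}
\ee
is finite. Choosing $\sigma_0=\sigma_1$, where $a-c\theta^2\ge5a/9$, we obtain $\theta+|\theta'|\le Ce^{-\gamma(\sigma-\sigma_1)}$ for $\sigma\ge\sigma_1$.

To see that $r$ grows without bound, we combine (\ref{e2}), (\ref{e3}) and (\ref{ric}) into the identity
\be
Kh=(2\omega-K)^2+4a-6+V-4c\theta^2-(4\omega-k-h)' .
\ee
On $[\sigma_1,\infty)$ the last bracket is uniformly bounded, and so is the integral of $|V-4c\theta^2|$. It follows that
\be
K_1\int_{\sigma_1}^\sigma h\,d\sigma\ge(4a-6)(\sigma-\sigma_1)-C .
\ee
Because $a>3/2$, the function $E$ decays exponentially. So does $D$, since $D'=-KD+2E$ and $K\ge1$. The last relation in (\ref{ids}) then shows that $K\to3$ exponentially. Altogether,
\be\label{tail}
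\theta+|\theta'|+E+|h-1|+|k-1|\le Ce^{-\gamma(\sigma-\sigma_1)},\qquad\sigma\ge\sigma_1 .
\ee
The solution is thus asymptotically AdS, and the condition $N/r\to1$ fixes $2\pi T=\lim r/n>0$.

By (\ref{tail}), $\theta$ solves a linear equation whose coefficients differ from those of $\theta''+3\theta'+a\theta=0$ by integrable terms. Levinson's theorem \cite{cl} provides a basis of solutions asymptotic to $e^{-\Delta_\pm\sigma}$, together with their first derivatives. Either the source is nonzero, $\omega\to\Delta_-<\sqrt a$, and the data lie in $\cB$; or the source vanishes and $\omega\to\Delta_+>\sqrt a$, which is impossible in $\cB$.

We conclude that {\it a nodeless condensed brane exists for every $\theta_H\in(0,\theta_*)$}. By the definition of $\cB$, all of them satisfy
\be\label{trap}
q\ge E_0,\qquad\text{and}\qquad \omega\ge\sqrt a\quad\text{wherever}\quad E<E_0 .
\ee

\subsection{The near horizon region}

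We next relate $\ep=\theta_*-\theta_H$ to $\tau$, uniformly on $\cC$. If $\sigma_1>1$, then on $[0,\sigma_1]$ we have $\psi\le\theta/2$, and (\ref{energy}) gives $\omega\le\sqrt{a/2}$. By (\ref{trap}), $E\ge E_0$ on this interval, so that $1\le r\le C$ there. If $\sigma_1=1$, the same bound on $r$ follows from $h\le C$.

Denote by $\|\cdot\|$ the $L^1$ norm on $[1,\sigma_1]$. We have just shown that $\|h\|\le C$. Write $-V_\theta=\beta\psi$ with $\beta=c\theta(\theta_*+\theta)$, and note that $\beta\ge a$ when $\theta\ge2\theta_*/3$. Integration of (\ref{e1}) gives
\be
a\|\psi\|\le|\theta'(\sigma_1)|+K_1\theta_*\le C .
\ee
Hence $\|W_*-W\|+\|\beta-2a\|\le C$. Integration of (\ref{e2}) then gives $\|W_*-E\|\le C$, because $W_*-E\ge0$.

The functions $k$ and $\xi=\psi'/\psi\in[0,\sqrt{2a}]$ satisfy
\begin{align}
(k-\kappa)'+(k+\kappa)(k-\kappa)&=-(W_*-W)-(W_*-E)-2hk,\\
(\xi-\kappa\delta)'+(\xi+\kappa\delta+K)(\xi-\kappa\delta)&=\beta-2a+\kappa\delta(\kappa-K).
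\end{align}
An equation $f'+bf=e$ with $b\ge1$ implies $\|f\|\le|f(1)|+\|e\|$. The first relation therefore yields $\|k-\kappa\|\le C$, and so $\|K-\kappa\|\le C$. The second then yields $\|\xi-\kappa\delta\|\le C$.

On $[0,1]$ we have $\psi\asymp\ep$. There also $n\asymp\sigma$, because $n'\ge r^{-2}$ by (\ref{div}) and $n\le\kappa^{-1}\sinh\kappa\sigma$ by (\ref{kb}). Integrating $k$ and $\xi$, we find
\be\label{throat}
r\asymp1,\qquad n\asymp e^{\kappa\sigma},\qquad\psi\asymp\ep\,e^{\kappa\delta\sigma},\qquad1\le\sigma\le\sigma_1 .
\ee
Since $\psi(\sigma_1)\asymp1$, this gives $\ep\asymp e^{-\kappa\delta\sigma_1}$. On the other hand, (\ref{M}), (\ref{tail}), (\ref{trap}) and (\ref{throat}) give
\be\label{tau}
\frac1\tau=4\pi\sqrt q\int_0^\infty\frac n{r^2}\,d\sigma\asymp e^{\kappa\sigma_1}.
\ee
Eliminating $\sigma_1$, we arrive at
\be\label{key}
\theta_*-\theta_H\asymp\tau^\delta\qquad\text{on the whole of }\cC .
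\ee
When $\ep$ is bounded away from zero, $\sigma_1$ is bounded, and the integrand in (\ref{tau}) is dominated by a fixed multiple of $e^{-\sigma}$. Thus $\tau$ is continuous on $\cC$.

\section{The viscosities at arbitrary dark matter coupling}

For a backreacted brane $ds^2=2H\,dv\,dr-r^2F\,dv^2+r^2(dx^2+dy^2)$ with one gauge field, the viscosities are \cite{ss,chen,los}
\be
\eta_s=\frac s{4\pi},\qquad\eta_H=-\frac\lambda2\,\frac{r^4\,\partial_rF\,\partial_r\theta}{H^2}\bigg|_{r_H}.
\ee
These formulas apply for every $|\alpha|<2$. Indeed, after diagonalizing $Z$ one can rotate the whole charge into one canonical field. The other field vanishes in the background and drops out of the linearized Einstein equations.

At the horizon, the equation $\partial_r(r^4F\partial_r\theta/H)=r^2HV_\theta$ brings the known result to the form
\be\label{hall}
\frac{\eta_H}{\eta_s}=-\frac\lambda2V_\theta(\theta_H)=\frac\lambda2\,\theta_H(a-c\theta_H^2).
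\ee
On the interval (\ref{range}) its modulus is largest at $\theta_H^2=a/3c$. Every condensed brane, with or without nodes, therefore obeys
\be\label{bound}
\frac{|\eta_H|}{\eta_s}\le\frac{|\lambda|\,|m|^3}{\sqrt{27c}} .
\ee
By section 3.2 a brane with $\theta_H^2=a/3c$ exists, so {\it the bound is attained}. This happens at a value of $T/M$ which does not depend on $\alpha$.

\subsection{Hall viscosity at low temperature}

Equations (\ref{key}) and (\ref{hall}) give $|\eta_H|/\eta_s\asymp|\lambda\theta_H|\tau^\delta$ for all nodeless branes, and $|\theta_H|\to\theta_*$ as $\tau\to0$. For small $\tau$ we thus obtain
\be\label{power}
\frac{|\eta_H|}s\asymp|\lambda|\left(\frac T{\sqrt{\mu^2+\mu_D^2+\alpha\mu\mu_D}}\right)^{\delta}.
\ee
The linear law of \cite{chen} was inferred from the factor $\partial_rF/H\propto T$. Equation (\ref{power}) shows that the remaining factor $\partial_r\theta/H$ diverges as $T^{\delta-1}$, however weak the backreaction is.

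The amplitude can be found exactly in terms of $q$. Integration of the second relation in (\ref{ids}) gives
\be\label{sum}
p=4\pi T+\frac12\int_0^\infty\frac{r\theta'^2}n\,d\sigma .
\ee
Let $\ep\to0$ in $\cC$. By (\ref{tail}) and (\ref{throat}), both $T$ and the integral over $\sigma>\sigma_1$ are $O(e^{-\kappa\sigma_1})=O(\ep^{1/\delta})$. This is $o(\ep^2)$, because $\delta<1/2$. On $[1,\sigma_1]$ the integrand is at most $C\ep^2e^{-(1-2\delta)\kappa\sigma}$. On $[0,1]$ it is at most $C\ep^2\sigma$, since $\psi''\le2a\psi$. Hence $p=O(\ep^2)$ and $q\to W_*$.

By continuous dependence on the data, $r\to1$ and $n\to\kappa^{-1}\sinh\kappa\sigma$ on compact intervals. The function $\psi/\ep$ solves $f''+Kf'=\beta f$ with $f(0)=1$ and $f'(0)=0$. It converges, with its derivative, to the regular solution of $f''+\kappa\coth(\kappa\sigma)f'=2af$, which is the Legendre function $P_\delta(\cosh\kappa\sigma)$. Dominated convergence in (\ref{sum}) yields
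\be\label{plim}
\frac p{\ep^2}\to W_*I,\qquad I=\int_1^\infty\Big(\frac{dP_\delta}{dx}\Big)^2dx .
\ee

To evaluate $I$, let $y=P_\delta^{-b}(x)$ with $b$ near $1$. Differentiating the associated Legendre equation with respect to $b$, one gets
\be\label{wr}
\partial_x\big[(x^2-1)(y\,\partial_b\partial_xy-\partial_xy\,\partial_by)\big]=\frac{2b\,y^2}{x^2-1}.
\ee
The bracket vanishes at $x=1$. At large $x$ one has $y=ux^\delta(1+O(x^{-2}))+wx^{-\delta-1}(1+O(x^{-2}))$, where \cite{as}
\be
u=\frac{2^\delta\,\Gamma(\delta+\frac12)}{\sqrt\pi\,\Gamma(b+\delta+1)},\qquad
w=\frac{2^{-\delta-1}\,\Gamma(-\delta-\frac12)}{\sqrt\pi\,\Gamma(b-\delta)} .
\ee
Since $\delta<1/2$, the bracket tends to $(2\delta+1)uw\,\partial_b\ln|u/w|$. At $b=1$ the reflection formula for $\Gamma$ gives
\be
(2\delta+1)uw=-\frac{\tan\pi\delta}{\pi\delta(\delta+1)},\qquad
\partial_b\ln\Big|\frac uw\Big|=\pi\cot\pi\delta-\frac{2\delta+1}{\delta(\delta+1)} .
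\ee
Moreover $\delta(\delta+1)P_\delta^{-1}=\sqrt{x^2-1}\,dP_\delta/dx$. Integration of (\ref{wr}) therefore leads to
\be
I=\frac{(2\delta+1)\tan\pi\delta}{2\pi}-\frac{\delta(\delta+1)}2 .
\ee

Now $W_*-q=p+W_*-W(\theta_H)$, and $W_*-W(\theta_H)=\frac12W_*\delta(\delta+1)\ep^2+O(\ep^3)$. This term cancels the second term of $I$, leaving
\be\label{qe}
1-\frac q{W_*}=\frac{(2\delta+1)\tan\pi\delta}{2\pi}\,\ep^2\,\big(1+o(1)\big).
\ee
By (\ref{hall}), $\eta_H/\eta_s=\lambda a\ep+O(\ep^2)$. Inserting (\ref{q}), we find that for all nodeless branes, as $T/M\to0$,
\be\label{cold}
\Big(\frac{\eta_H}{\eta_s}\Big)^2=\frac{2\pi\lambda^2m^4\cot\pi\delta}{2\delta+1}
\left[1-\frac{4\pi^2(\rho^2+\rho_D^2-\alpha\rho\rho_D)}{(1-\alpha^2/4)\,(3+m^4/8c)\,s^2}\right]\big(1+o(1)\big).
\ee
The square of the Hall viscosity is thus asymptotically proportional to the entropy in excess of its extremal value.

\subsection{Hall viscosity near the onset of condensation}

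Let $\theta_H\to0$ in $\cC$. Then $\sigma_1=1$, and (\ref{tail}) holds uniformly. Along any subsequence on which $q$ converges, to $q_c\in[E_0,3]$ say, the solutions converge to one with $\theta\equiv0$ which still obeys (\ref{tail}). This excludes $q_c=3$, for which $h\equiv0$. The limit is therefore a non-extremal Reissner-Nordstr\"om brane.

The ratio $\theta/\theta_H$ converges to the regular solution $\varphi$ of the linearized equation, equal to $1$ at the horizon. Being a nonnegative solution, it is positive and decreasing. By (\ref{trap}) it is source-free. With $r$ as the coordinate, and a subscript denoting the derivative, it satisfies
\be\label{zero}
(U_{q_c}\varphi_r)_r+ar^2\varphi=0,\qquad U_q=r^4-r-q(r-1).
\ee
Only one value of $q$ admits such a mode. If $\varphi$ and $\tilde\varphi$ belong to $q_c$ and $\tilde q_c$, cross-multiplication of their equations gives $(q_c-\tilde q_c)\int_1^\infty(r-1)\varphi_r\tilde\varphi_r\,dr=0$, and the integrand is positive. So $q\to q_c$ without passing to subsequences, and $q_c$ depends only on $m^2$. Dominated convergence in (\ref{tau}) gives $\tau\to\tau_c=(3-q_c)/(8\pi\sqrt{q_c})$. The critical temperature is
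\be\label{Tc}
T_c=\frac{3-q_c}{8\pi\sqrt{q_c}}\,\sqrt{\mu^2+\mu_D^2+\alpha\mu\mu_D}\, .
\ee
At fixed chemical potentials with $\mu\mu_D\ne0$ it depends on $\alpha$, in contrast with the conclusion drawn in \cite{rw} from a background with a single chemical potential.

To find the amplitude, put $U=r^4h^2$. Equations (\ref{e1}), (\ref{e2}) and (\ref{e4}) give
\be\label{rform}
(U\theta_r)_r=r^2V_\theta-\tfrac14rU\theta_r^3,\qquad (U/r)_r=r^2(W-E)-\tfrac14U\theta_r^2 .
\ee
We first need uniform bounds. For $\sigma_1=1$ we have $r\asymp e^\sigma$, $n\asymp\sinh\sigma$ and $T\asymp1$, so that $h\ge2\pi Tn/r\ge C^{-1}\min(\sigma,1)$. Also $|\theta'|\le a\theta_H\sigma$ by (\ref{e1}), and $\omega\le K_1$ for $\sigma\ge1$. By (\ref{tail}) and (\ref{trap}), $\omega\ge\sqrt a$ beyond a fixed value of $\sigma$. Consequently
\be\label{dom}
\theta+r|\theta_r|\le C\theta_Hr^{-\sqrt a},\qquad U\le Cr^4 .
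\ee

We integrate the second equation in (\ref{rform}) and use the first to integrate $U\theta_r^2$ by parts. This gives
\be\label{U}
U=U_q-\frac14rU\theta\theta_r+r\int_1^r\Big(\frac c8r^2\theta^4-\frac1{16}rU\theta\theta_r^3\Big)dr .
\ee
The integral is $O(\theta_H^4)$ uniformly in $r$, by (\ref{dom}) and $4\sqrt a>3$. Cross-multiplication of (\ref{zero}) and the first equation in (\ref{rform}) yields
\be
\int_1^\infty(U-U_{q_c})\theta_r\varphi_r\,dr=-\int_1^\infty\varphi\Big(cr^2\theta^3-\frac14rU\theta_r^3\Big)dr ,
\ee
where the boundary terms vanish because $2\Delta_+>3$. We substitute (\ref{U}), divide by $\theta_H^3$ and pass to the limit with the help of (\ref{dom}). The result is $(q-q_c)/\theta_H^2\to\chi$, with
\be
\chi=\frac{\int_1^\infty\big(cr^2\varphi^4+\frac12rU_{q_c}\varphi\,|\varphi_r|^3\big)dr}{\int_1^\infty(r-1)\varphi_r^2\,dr}>0 .
\ee
The second term in the numerator is due to the backreaction, and $\chi$ does not depend on $\alpha$. From (\ref{hall}) we obtain, as $\theta_H\to0$,
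\be\label{onset}
\Big(\frac{\eta_H}{\eta_s}\Big)^2=\frac{\lambda^2m^4}{4\chi}
\left[\frac{4\pi^2(\rho^2+\rho_D^2-\alpha\rho\rho_D)}{(1-\alpha^2/4)\,s^2}-q_c\right]\big(1+o(1)\big).
\ee

\subsection{Intermediate temperatures and the sign of the dark matter correction}

It remains to show that no temperature below $T_c$ is skipped. Fix $\tau_0\in(0,\tau_c)$. By section 4.2 and (\ref{key}), there are $\theta_1<\theta_2$ such that $\tau>\tau_0$ on $\cC\cap\{\theta_H=\theta_1\}$ and $\tau<\tau_0$ on $\cC\cap\{\theta_H=\theta_2\}$.

We define two continuous functions on the rectangle $\theta_1\le\theta_H\le\theta_2$, $0\le q/W(\theta_H)\le1$. The first is the distance to $\cC$, taken with a plus sign on $\cA$ and a minus sign on $\cB$. It has opposite signs on the top and bottom edges. The second is a Tietze extension of $\tau-\tau_0$ from $\cC$, chosen positive on the left edge and negative on the right one. By the Poincar\'e-Miranda theorem \cite{kulpa}, two functions with these boundary signs have a common zero. Hence {\it a nodeless condensed brane exists for every $0<T<T_c$}. By (\ref{hall}), its Hall viscosity is nonzero whenever $\lambda\neq0$.

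At fixed $\mu$ and $\mu_D$, the only effect of $\alpha$ on $\eta_H/s$ is to rescale the temperature by $R=M(\alpha)/M(0)$. Along any differentiable branch, the coefficient of \cite{rw} taken at fixed $T,\mu,\mu_D$ is therefore
\be
\Sigma=-\frac{\mu\mu_D}{2(\mu^2+\mu_D^2)}\,\frac{d\ln|\eta_H/s|}{d\ln T}.
\ee

A change of sign is unavoidable, also at finite $\alpha$. Let $\lambda\ne0$, and let ${\cal H}(\tau)$ be the supremum of $|\eta_H|/s$ over nodeless branes with the given $\tau$, or zero if there are none. It is positive on $(0,\tau_c)$. By (\ref{key}) it tends to zero as $\tau\to0$ and vanishes for large $\tau$. If $\alpha\mu\mu_D\neq0$, the corrections ${\cal H}(\tau/R)-{\cal H}(\tau)$ at the points $\tau=\tau_0R^j$, $j\in\mathbb Z$, form a telescoping series with sum zero, and they do not all vanish. The {\it dark matter} coupling thus increases ${\cal H}$ at some temperatures and decreases it at others.

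At fixed $s,\rho,\rho_D$ the signs can be read off directly. Differentiation of $\bm\rho^TZ^{-1}\bm\rho$ gives $\partial_\alpha\ln q=-\mu\mu_D/M^2$. For $\mu\mu_D>0$, raising $\alpha$ lowers the leading term (\ref{onset}) near the onset and raises the leading term (\ref{cold}) near extremality. For $\mu\mu_D<0$ both effects are reversed.

\section{Summary and conclusions}

We have analyzed the parity-breaking holographic fluid with a {\it dark matter} sector without expanding in $\alpha$ or in the backreaction. For $-9/4<m^2<-3/2$ and every $c>0$, condensed branes exist at all temperatures below (\ref{Tc}), while for $m^2\ge-3/2$ there are none. The shear viscosity equals $s/4\pi$ for all $|\alpha|<2$. The Hall viscosity starts according to (\ref{onset}), reaches the bound (\ref{bound}), and vanishes at low temperature according to (\ref{power}) and (\ref{cold}). For example, for $m^2=-2$ and $c=1/2$,
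\be
\max\frac{|\eta_H|}{\eta_s}=\frac{4|\lambda|}{3\sqrt3},\qquad\delta=\frac{\sqrt3-1}2 .
\ee

The coupling $\alpha$ shifts $T_c$ and the position of the maximum, but it changes neither the height of the maximum nor the exponent. Within this model, $\eta_H/s$ can reveal the dark sector only through the temperature scale $M$.

Some questions remain open. We have not proved that the nodeless brane at a given temperature is unique or stable, nor excluded further condensed branes above $T_c$. The estimates do not rely on uniqueness, since they hold for all nodeless solutions. Finally, (\ref{power}) is a two-sided bound: the exact amplitudes are known in terms of entropy and charges, while the coefficient of $(T/M)^\delta$ involves the whole radial flow and has not been computed.

\end{document}
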